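\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{A short proof of the choosability of claw-free perfect graphs
with clique number at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gravier, Maffray and Pastor proved that the choice number and the
chromatic number coincide for every claw-free perfect graph with no
clique of size~$5$.  We give a short proof of this theorem.  Like the
original one, it starts from the structure theorems for claw-free
perfect graphs and from Galvin's theorem.  All the remaining coloring
work is done by a single consequence of Hall's theorem.
\end{abstract}

\section{Introduction}

Our graphs are finite and simple, except that the root $B$ of a
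line-graph ${\cal L}(B)$ may have parallel edges.  A \emph{list
assignment} $L$ gives a set $L(v)$ of colors to each vertex $v$ of a
graph $G$, and an \emph{$L$-coloring} is a proper coloring in which
every vertex takes a color from its list.  The graph is
\emph{$k$-choosable} if it has an $L$-coloring whenever all lists have
size $k$.  The least such $k$ is the \emph{choice number} $ch(G)$,
which is due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor
\cite{ERT}.  It is never smaller than the chromatic number $\chi(G)$.

\medskip

A graph is \emph{claw-free} if it has no induced $K_{1,3}$, and
\emph{perfect} if the chromatic number of each induced subgraph equals
its clique number $\omega$.  Galvin \cite{Gal} showed that $ch=\chi$
for line-graphs of bipartite multigraphs, and Gravier and Maffray
\cite{GM98} asked whether the equality extends to all claw-free
graphs.  They established it for claw-free perfect graphs with
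$\omega\le 3$ \cite{GM04}.  Our subject is the next case.

\begin{theorem}[Gravier, Maffray and Pastor \cite{GMP}]\label{thm:main}
Every claw-free perfect graph $G$ with $\omega(G)\le 4$ satisfies
$ch(G)=\chi(G)$.
\end{theorem}

The proof in \cite{GMP} relies on the case $\omega\le 3$, on nine
lemmas about cobipartite graphs, and on a long analysis of clique
cutsets.  Recently Narayanan, Vasudevan and Somasundaram \cite{NVS}
removed the bound on $\omega$ for elementary graphs (defined below),
and Mishra, Narayanan and Shankar \cite{MNS} removed it for all
claw-free perfect graphs.  The latter proof uses a further structure
theorem, due to Chudnovsky and Seymour, and two arguments based on the
Combinatorial Nullstellensatz.  We prove only Theorem~\ref{thm:main},
but we need none of these results: the proof depends on
Theorems~\ref{thm:CS}--\ref{thm:hall} below and nothing else.

\medskip

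For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$
with a neighbor in $S$, and $L(S)$ is the union of the lists on $S$.
Two sets are \emph{complete} (\emph{anticomplete}) to each other if
all (none) of the possible edges between them are present.  A
\emph{stable pair} consists of two non-adjacent vertices.  Cliques may
be empty.  A vertex is \emph{simplicial} if its neighborhood is a
clique, a graph is \emph{cobipartite} if two cliques cover its
vertices, and a \emph{clique cutset} is a clique whose removal leaves
a disconnected graph.

\begin{definition}[Elementary and peculiar graphs \cite{CS}]
A graph is \emph{elementary} if it has a $2$-coloring of its edges
with no monochromatic induced path on three vertices.  A graph is
\emph{peculiar} if it arises as follows, with subscripts modulo~$3$.
Split a complete graph into six non-empty sets $A_i,B_i$ $(i=1,2,3)$,
and for each $i$ delete at least one edge between $A_i$ and $B_{i+1}$.
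Then add three non-empty cliques $Q_1,Q_2,Q_3$ with
$N(Q_i)=A_{i+1}\cup B_{i+1}\cup A_{i+2}\cup B_{i+2}$, each $Q_i$ being
complete to $N(Q_i)$.
\end{definition}

\begin{theorem}[Chv\'atal and Sbihi \cite{CS}]\label{thm:CS}
A claw-free perfect graph without a clique cutset is elementary or
peculiar.
\end{theorem}

\begin{definition}[Augmentation \cite{MR}]
Let $xy$ be an edge that lies in no triangle.  To \emph{augment} it,
replace $x$ by a clique $X$ complete to $N(x)\setminus\{y\}$, replace
$y$ by a clique $Y$ complete to $N(y)\setminus\{x\}$, and put some
edges between $X$ and $Y$.  We call $(X,Y)$ an \emph{augment}.  An
\emph{augmentation} of a graph results from augmenting zero or more
such edges, pairwise disjoint.
\end{definition}

\begin{theorem}[Maffray and Reed \cite{MR}]\label{thm:MR}
Every elementary graph is an augmentation of the line-graph of a
bipartite multigraph.  This can be arranged so that, for every augment
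$(X,Y)$, the set $X\cup Y$ is not a clique and the edges between $X$
and $Y$ form a connected graph on $X\cup Y$.
\end{theorem}

The second sentence is a normalization: an augment can be split along
the components of its $X$--$Y$ edges, and a piece that is a clique can
be represented by parallel edges of the multigraph.

For an augment $(X,Y)$, all vertices of $X$ have the same neighborhood
$N_X$ outside $X\cup Y$, and all vertices of $Y$ have the same
neighborhood $N_Y$ outside $X\cup Y$.  Since $xy$ lies in no triangle,
$N_X$ is anticomplete to $Y$ and $N_Y$ is anticomplete to $X$.  In a
claw-free graph it follows that $N_X$ and $N_Y$ are cliques.

\begin{theorem}[Galvin \cite{Gal}]\label{thm:galvin}
Let $B$ be a bipartite multigraph with sides $U,W$, and let $\varphi$
be a proper coloring of ${\cal L}(B)$ with integers.  For an edge
$e=uw$ with $u\in U$, let $d(e)$ be the number of edges $e'$ at $u$
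with $\varphi(e')>\varphi(e)$ plus the number of edges $e'$ at $w$
with $\varphi(e')<\varphi(e)$.  If $|L(e)|>d(e)$ for all $e$, then
${\cal L}(B)$ is $L$-colorable.
\end{theorem}

\begin{theorem}[Hall \cite{Hall}]\label{thm:hall}
If $|L(T)|\ge|T|$ for every subset $T$ of a set $S$, then the vertices
of $S$ can be given pairwise distinct colors from their lists.
\end{theorem}

As in \cite{GMP}, we examine an end piece of the clique-cutset
decomposition.  Two things make the proof short.  First, one induction
(Lemma~\ref{lem:pairs}) takes care of all the cobipartite and peculiar
configurations.  Second, in a minimal counterexample the boundary
vertices of the end piece all have the same neighbors outside it.

Several ideas are borrowed.  The alternative between giving a stable
pair one color and applying Hall's theorem comes from \cite{ERT}, and
the use of tight sets comes from Halmos and Vaughan \cite{HV}.  The
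case $P=\emptyset$ of Lemma~\ref{lem:pairs} is essentially the
Deficiency Lemma of \cite{NVS}.  Lemma~\ref{lem:mixed} is a form of
the mixed-list theorem of \cite{MNS}, which is proved there by
computing a coefficient of the graph polynomial.  The device of
copying a list (Lemma~\ref{lem:copy}) occurs in \cite{GMP,VSG,NVS},
and Lemma~\ref{lem:augment} adapts the treatment of augments in
\cite{NVS}, which becomes much easier when $\omega\le4$.  Galvin's
theorem is applied at a clique cutset in a similar way in \cite{GMP}.

\section{Cobipartite graphs}

The color classes of a cobipartite graph have at most two vertices, so
we state the lemmas of this section in terms of stable pairs.

\begin{lemma}\label{lem:pairs}
Let the vertices of a graph $F$ be partitioned into two possibly empty
sets $P,R$ and $t\ge0$ stable pairs $\{x_j,y_j\}$, where no vertex of
$P$ is complete to one of these pairs.  Let $L$ be a list assignment
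such that:
\begin{itemize}
\item[\rm(a)]
for each $j$, the sizes of $L(x_j)$ and $L(y_j)$ are at least $|P|+t$,
and their sum is at least $|V(F)|$;
\item[\rm(b)]
every $T\subseteq P\cup R$ satisfies $|L(T)|\ge|T|$, and
$|L(T)|\ge|T|+t$ if $T$ meets $R$.
\end{itemize}
Then $F$ is $L$-colorable.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$.  Suppose first that a non-empty set
$Z\subseteq P$ satisfies $|L(Z)|=|Z|$.  Color $Z$ by Hall's theorem.
Remove $L(Z)$ from the lists on $(P\cup R)\setminus Z$, and remove
from the list of each $x_j$ and $y_j$ the colors of its neighbors in
$Z$.  The two lists of a pair lose at most $|Z|$ colors in total, so
(a) holds in $F\setminus Z$.  So does (b), because
$|L(T)\setminus L(Z)|=|L(T\cup Z)|-|Z|$.  Induction completes the
coloring.

Hence we may assume that $|L(Z)|>|Z|$ for all non-empty $Z\subseteq
P$.  If the lists of some $x_j$ and $y_j$ share a color, give it to
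both vertices and remove it from all other lists.  Then (a) and (b)
hold for the remaining graph with $t-1$ in place of $t$, and induction
applies again.

Finally, suppose that $L(x_j)\cap L(y_j)=\emptyset$ for all $j$.  We
check Hall's condition for an arbitrary $S\subseteq V(F)$.  If $S$
contains one of the pairs, then $|L(S)|\ge|V(F)|$ by (a).  Otherwise
the set $T=S\cap(P\cup R)$ satisfies $|S|\le|T|+t$.  If $T$ meets $R$
or $T=S$, then (b) gives $|L(S)|\ge|S|$.  In the remaining case
$|S|\le|P|+t$ and $S$ contains some $x_j$ or $y_j$, so (a) gives
$|L(S)|\ge|S|$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let the vertices of a graph $F$ be partitioned into $k$ stable pairs.
Let $C$ be a set with at most one vertex in each pair, such that no
vertex of $C$ is complete to a pair disjoint from $C$.  If the lists
have size at least $|C|$ on $C$ and at least $k$ elsewhere, then $F$
is $L$-colorable.
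\end{lemma}

\begin{proof}
Let $C=\{c_1,\ldots,c_m\}$, and let $z_i$ be the vertex paired with
$c_i$.  We use induction on $m$.  If the lists of some $c_i$ and $z_i$
share a color, give it to both, remove it from all other lists, and
apply induction with $m-1$ and $k-1$.

Otherwise, apply Lemma~\ref{lem:pairs} with $P=C$,
$R=\{z_1,\ldots,z_m\}$ and the other $t=k-m$ pairs.  Condition (a) is
immediate, and so is (b) for subsets of $C$.  Let $T\subseteq C\cup R$
meet $R$.  If $T$ contains a pair $\{c_i,z_i\}$, then $|L(T)|\ge
m+k=2m+t\ge|T|+t$.  If not, then $|T|\le m$ and $|L(T)|\ge k\ge|T|+t$.
\end{proof}

\section{Peculiar graphs}

\begin{lemma}\label{lem:peculiar}
Let $H$ be a peculiar induced subgraph of a claw-free graph $G$ with
$\chi(G)\le4$.  Then $\omega(H)=4$, $H$ is a component of $G$, and $H$
is $4$-choosable.
\end{lemma}

\begin{proof}
Each set $Q_i\cup A_{i+1}\cup B_{i+1}\cup A_{i+2}$ is a clique, so
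$\omega(H)=4$ and the nine sets are single vertices $a_i,b_i,q_i$.  In
a $4$-coloring of $G$ no color occurs three times in a neighborhood,
so $G$ has maximum degree at most $6$.  The vertices $a_i$ and $b_i$
have degree $6$ in $H$, hence no neighbor outside $H$.  A neighbor of
$q_i$ outside $H$ would therefore form a claw with $q_i$, $a_{i+1}$
and $b_{i+2}$.  So $H$ is a component.

Now give $H$ lists of size $4$.  If $L(a_i)=L(b_{i+1})$ for all $i$,
color the three stable pairs $\{a_i,b_{i+1}\}$ with three distinct
colors; a color remains for each $q_i$.  Otherwise we may assume that
$L(a_1)\ne L(b_2)$, and we write $\{a_1,b_2\}=\{c,z\}$ with $L(z)\ne
L(q_3)$.  Give $q_3$ a color outside $L(z)$, and remove it from the
lists of its other neighbors $c,a_2,b_1$.  None of these three is
complete to $\{q_1,q_2\}$.  So Lemma~\ref{lem:mixed} colors
$H\setminus\{q_3\}$, with $C=\{c,a_2,b_1\}$ and the pairs $\{c,z\}$,
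$\{a_2,b_3\}$, $\{b_1,a_3\}$, $\{q_1,q_2\}$.
\end{proof}

\section{Elementary graphs}

We deal first with line-graphs and then with augments.

\begin{lemma}\label{lem:line}
Let $B$ be a bipartite multigraph with $\chi({\cal L}(B))\le k$, and
let $C$ be either empty or the set of all edges at a vertex $q$.  If
the lists have size at least $|C|$ on $C$ and at least $k$ elsewhere,
then ${\cal L}(B)$ is $L$-colorable.
\end{lemma}

\begin{proof}
Take a proper coloring $\varphi$ with colors $1,\ldots,k$ in which $C$
receives $1,\ldots,|C|$.  Apply Theorem~\ref{thm:galvin}, with $q\in
U$ if $C\neq\emptyset$.  Every edge $e$ has
$d(e)\le(k-\varphi(e))+(\varphi(e)-1)=k-1$, and every $e\in C$ has
$d(e)\le(|C|-\varphi(e))+(\varphi(e)-1)=|C|-1$.
\end{proof}

Call $(G,L)$ \emph{$k$-minimal} if all lists have size $k$, the graph
$G$ is not $L$-colorable, and all its proper induced subgraphs are
$k$-choosable.  In that case $G\setminus S$ has an $L$-coloring for
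every non-empty $S\subseteq V(G)$.  For any such coloring $f$ put
\[
L_f(v)=L(v)\setminus f(N(v)\setminus S)\qquad(v\in S).
\]
Then $G[S]$ is not $L_f$-colorable.  The next lemma gives us some
control over $f$.

\begin{lemma}\label{lem:copy}
Let $(G,L)$ be $k$-minimal, and let $R\subseteq Q\subsetneq S\subseteq
V(G)$, where $Q$ is a clique.  Suppose that for every $q\in Q$ there
is a vertex $r_q\in R$ with $N(r_q)\setminus S\subseteq N(q)$.  Then
$G\setminus S$ has an $L$-coloring $f$ with $|L_f(R)|\ge|Q|$.
\end{lemma}

\begin{proof}
Replace the list of each $q\in Q$ by $L(r_q)$, and color the proper
induced subgraph $G\setminus(S\setminus Q)$.  Let $f$ be the
restriction of this coloring to $G\setminus S$.  The vertices of $Q$
have distinct colors, and the color of $q$ lies in $L_f(r_q)$.
\end{proof}

\begin{lemma}\label{lem:augment}
Let $(G,L)$ be $k$-minimal, with $G$ perfect and $\omega(G)\le k\le4$.
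Let $X,Y$ be disjoint cliques.  Suppose that the vertices of $X$ all
have the same neighborhood outside $X\cup Y$, that this neighborhood
is a clique, and that the same is true of $Y$.  Then $X\cup Y$ is a
clique.
\end{lemma}

\begin{proof}
Suppose that $S=X\cup Y$ is not a clique.  Let $Q$ be a maximum clique
of $G[S]$, and color $G[S]$ with $|Q|$ colors.  There are $t\ge1$
color classes of size two, each with one vertex in $X$ and one in $Y$.
The other classes are single vertices and form a set $R$.  As $Q$
meets every class, $R\subseteq Q$ and $|Q|=|R|+t$.  In particular
$|R|\le3$.

Take an $L$-coloring $f$ of $G\setminus S$.  If $R$ meets both $X$ and
$Y$, we choose $f$ by Lemma~\ref{lem:copy}, with $r_q$ on the same
side as $q$, so that $|L_f(R)|\ge|R|+t$.  Since $X$ together with its
outside neighborhood is a clique, the lists $L_f$ on $X$ have size at
least $|X|=|R\cap X|+t$.  Likewise those on $Y$ have size at least
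$|Y|=|R\cap Y|+t$.

We apply Lemma~\ref{lem:pairs} to $G[S]$ and $L_f$ with $P=\emptyset$.
The list sizes give (a), and they give (b) for every $T$ contained in
$R\cap X$ or in $R\cap Y$.  Let $T\subseteq R$ meet both sides.  If
$T=R$, then (b) holds by the choice of $f$.  Otherwise $|T|=2$ and
$|R|=3$.  Then one side contains two vertices of $R$, and the vertex
of $T$ on that side has at least $2+t$ colors.  So $G[S]$ is
$L_f$-colorable, a contradiction.
\end{proof}

\section{Claw-free perfect graphs}

Theorem~\ref{thm:main} is the case $k=\omega(G)$ of the following
statement.

\begin{theorem}
For $k\le4$, every claw-free perfect graph $G$ with $\omega(G)\le k$
is $k$-choosable.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible, and
choose $L$ so that $(G,L)$ is $k$-minimal.  There is no simplicial
vertex in $G$, since it would have fewer than $k$ neighbors and could
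be colored last.

Choose an inclusionwise minimal non-empty set $A_0\subseteq V(G)$ such
that $N(A_0)$ is a clique; the set $V(G)$ is a candidate.  Let
$H=G[A_0\cup N(A_0)]$.  We claim that:
\begin{equation}\label{atom}
\mbox{$H$ has no clique cutset.}
\end{equation}
Suppose that $K$ is one.  The clique $N(A_0)$ meets at most one
component of $H\setminus K$, so another component has its vertex-set
$A'$ inside $A_0$.  Then $N(A')\subseteq K$, so $A'=A_0$ by
minimality.  But now $V(H)=A'\cup K$ and $H\setminus K$ is connected.
Thus (\ref{atom}) holds.

\medskip

Let $C$ be the set of vertices of $H$ with a neighbor outside $H$, and
let $A=V(H)\setminus C$.  Then $C\subseteq N(A_0)$ is a clique and
$A\supseteq A_0$.  The vertices of $A$ are not simplicial, so $H$ is
not complete.  Consequently:
\begin{equation}\label{out}
\mbox{Each vertex $x$ of a clique $K$ of $H$ has a neighbor in
$V(H)\setminus K$,}
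\end{equation}
for otherwise $K\setminus\{x\}$ would be a clique cutset.

For $x\in C$, let $I(x)=N(x)\cap A$ and $O(x)=N(x)\setminus V(H)$.
These two sets are anticomplete to each other, and they are non-empty
by (\ref{out}) and the definition of $C$.  As $x$ is not the center of
a claw, we obtain:
\begin{equation}\label{claw}
\longbox{$I(x)$ and $O(x)$ are cliques, and for all $x,y\in C$ we have
$O(x)\subseteq O(y)$ or $I(x)\subseteq I(y)$.}
\end{equation}

The main step is the following claim.
\begin{equation}\label{uniform}
\mbox{There is a clique $D$ such that $O(x)=D$ for all $x\in C$.}
\end{equation}
We may assume that $C\ne\emptyset$.  Let $D$ be a largest set of the
form $O(x)$, let $X=\{x\in C\mid O(x)=D\}$, and suppose that
$M=C\setminus X$ is non-empty.  By (\ref{claw}), $I(x)\subseteq I(y)$
for all $x\in X$ and $y\in M$.  So $K=M\cup\bigcup_{x\in X}I(x)$ is a
clique.  It contains $N_H(X)$, so $V(H)=X\cup K$ by (\ref{atom}); that
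is, $K=M\cup A$.

The sets $N(u)\cap X$ with $u\in A$ do not form a chain, for otherwise
a vertex $u$ with the smallest such set would be simplicial.  Hence
there are two disjoint stable pairs $\{x_1,u_1\}$ and $\{x_2,u_2\}$
with $x_1,x_2\in X$ and $u_1,u_2\in A$.  For every $y\in M$ we have
$u_1\in I(y)\setminus I(x_1)$, so (\ref{claw}) gives $\emptyset\ne
O(y)\subsetneq D$.  Since $X\cup D$ is a clique, it follows that
$k=4$, $|X|=|D|=2$, and $|O(y)|=1$ for all $y\in M$.

Lemma~\ref{lem:copy}, applied to $M\subseteq C\subsetneq V(H)$, yields
an $L$-coloring $f$ of $G\setminus V(H)$ with $|L_f(M)|\ge|M|+2$.  The
lists $L_f$ have size at least $2$ on $X$, at least $3$ on $M$, and
$4$ on $A$.  Apply Lemma~\ref{lem:pairs} to $H$ with our two pairs,
$P=\emptyset$ and $R=K\setminus\{u_1,u_2\}$.  We have $|R|\le2$ and
$|V(H)|\le6$, so (a) holds.  Condition (b) holds for single vertices,
and if $|R|=2$ it holds for $R$, because $R$ meets $A$ or equals $M$.
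So $H$ is $L_f$-colorable, a contradiction.  Thus (\ref{uniform})
holds.

\medskip

Now fix any $L$-coloring $f$ of $G\setminus V(H)$.  Since $C\cup D$ is
a clique, the lists $L_f$ have size at least $|C|$ on $C$, and they
have size $k$ on $A$.  We obtain a contradiction by showing that $H$
is $L_f$-colorable.  By (\ref{atom}) and Theorem~\ref{thm:CS}, one of
the following cases occurs.

\medskip

{\bf Case 1:} $H$ is peculiar.  By Lemma~\ref{lem:peculiar} we have
$k=4$ and $C=\emptyset$, and $H$ is $L_f$-colorable.

\medskip

{\bf Case 2:} $H$ is cobipartite.  Take a $k$-coloring of $H$, and add
isolated vertices, with lists of size $k$, until each of the $k$
classes is a stable pair.  By (\ref{claw}), no vertex of $C$ is
complete to a pair disjoint from $C$.  So Lemma~\ref{lem:mixed}
applies.

\medskip

{\bf Case 3:} $H$ is elementary and not cobipartite.  Represent $H$ as
an augmentation of ${\cal L}(B)$ as in Theorem~\ref{thm:MR}.  From
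(\ref{out}) and the fact that $I(x)$ is a clique we get:
\begin{equation}\label{z}
\longbox{If $K\supseteq C$ is a clique of $H$, then each $x\in C$ has
a neighbor $z\in V(H)\setminus K$, and $z$ is complete to $K\setminus
C$.}
\end{equation}
We claim that:
\begin{equation}\label{noaug}
\mbox{There is no augment, that is, $H={\cal L}(B)$.}
\end{equation}
Let $(X,Y)$ be an augment, with outside neighborhoods $N_X,N_Y$ in
$H$.  We have $V(H)\ne X\cup Y$.  So $N_X\neq\emptyset$, for otherwise
$Y$ would be a clique cutset, and similarly $N_Y\neq\emptyset$.  It
suffices to show that $X$ and $Y$ satisfy the hypothesis of
Lemma~\ref{lem:augment} in $G$, since $X\cup Y$ is not a clique.  This
is clear if $C$ is disjoint from $X\cup Y$, so by symmetry let $x\in
C\cap X$.

Suppose that $C$ also meets $Y$.  Then the clique $C$ is disjoint from
$N_X\cup N_Y$.  For $w\in C\cap X$, the clique $I(w)$ contains $N_X$
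and hence avoids $Y$; so all neighbors of $w$ in $Y$ belong to $C$.
The same holds with $X$ and $Y$ exchanged.  The $X$--$Y$ edges form a
connected graph, so $X\cup Y\subseteq C$, which is impossible as
$X\cup Y$ is not a clique.

Therefore $C\cap Y=\emptyset$.  Now the clique $I(x)$ meets $Y$ and
hence avoids $N_X$, so $N_X\subseteq C\subseteq X\cup N_X$.  Apply
(\ref{z}) to $K=X\cup N_X$ and a vertex of $N_X$.  The resulting
vertex $z$ is outside $X\cup N_X\cup Y$, so it has no neighbor in $X$,
yet it is complete to $X\setminus C$.  Hence $X\subseteq C$.  So in
$G$ the neighborhood outside $X\cup Y$ of every vertex of $X$ is the
clique $N_X\cup D$, and that of every vertex of $Y$ is $N_Y$.  Thus
(\ref{noaug}) holds.

\medskip

If $C=\emptyset$, Lemma~\ref{lem:line} colors $H$.  Otherwise let $K$
be a maximal clique of $H$ containing $C$.  As $B$ is bipartite, $K$
is the set of all edges at some vertex $q$ of $B$.  Suppose that $K\ne
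C$.  For any $x\in C$ and $w\in K\setminus C$, (\ref{z}) gives an edge
$z$ of $B$ that avoids $q$ and meets both $x$ and $w$; since $B$ is
bipartite, $x$ and $w$ are parallel.  So all edges of $K$ are
parallel, and $K\cup\{z\}$ is a clique, contrary to the choice of $K$.
Hence $K=C$, and Lemma~\ref{lem:line} shows that $H$ is
$L_f$-colorable.
\end{proof}

\end{document}
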